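\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Oct}{\mathrm{Oct}}
\newcommand{\SP}{\mathbf{S}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Ad}{Ad}
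\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Cohomogeneity one topological manifolds]{Structure and smoothability of cohomogeneity one topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed topological manifold of dimension at most $11$ with a non-smoothable cohomogeneity one action is either a homogeneous bundle whose fiber is a join with the Poincar\'e homology sphere, or one of two $11$-dimensional $\SO(5)$-manifolds. Exactly one of all these manifolds is not homeomorphic to a smooth manifold, and it has no PL structure. Closed, simply connected cohomogeneity one manifolds have PL structures in all dimensions. They are smoothable up to dimension $11$, and we give a non-smoothable one in each higher dimension.
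\end{abstract}

\maketitle

\section{Main Results}

A continuous action of a compact connected Lie group $G$ on a topological manifold $M$ has \emph{cohomogeneity one} if $\dim M/G=1$. The study of these actions began with Mostert \cite{Mo}. Galaz-Garc\'ia and Zarei \cite{GZ1} corrected his structure theorem by showing that a slice may be a cone over the Poincar\'e homology sphere $\PS^3=\SO(3)/\I=\SU(2)/\I^*$, where $\I$ and $\I^*$ are the icosahedral and binary icosahedral groups. Such a slice occurs precisely when the action is \emph{non-smoothable}, that is, not equivariantly homeomorphic to a smooth action. Complementing Hoelscher's smooth classification \cite{Ho}, they listed the non-smoothable actions on closed, simply connected manifolds of dimension at most $7$. They also proved that these manifolds are nevertheless \emph{smoothable}, that is, homeomorphic to smooth manifolds. Their classification was later extended to Alexandrov spaces, in the same dimensions \cite{GZ2}.

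In this article we determine the non-smoothable actions up to dimension $11$, with no assumption on the fundamental group, and we find exactly the dimensions in which the manifold itself can fail to be smoothable.

The following spaces are our building blocks. A \emph{Poincar\'e join} is a space $X$ with an action of a compact, possibly disconnected, Lie group $L$, of one of three types:
\begin{itemize}
\item[(a)] $X=\Susp\PS^3$, and $L$ acts through an epimorphism onto $\SO(3)$;
\item[(b)] $X=\PS^3*\SP^l$, $l\geq 0$, and $L$ acts through a homomorphism to $\SO(3)\times\OO(l+1)$ whose image is transitive on $\PS^3\times\SP^l$;
\item[(c)] $X=\PS^3*\PS^3$, and $L$ acts through an epimorphism onto $\SO(3)^2$ or onto $\SO(3)^2\rtimes\Z_2$, where $\Z_2$ exchanges the factors.
\end{itemize}
If $L$ is a closed subgroup of $G$, we call $G\times_LX$ a \emph{join bundle}.

We need two further spaces. Let $K\subset\SO(5)$ be the image of the irreducible $5$-dimensional representation of $\SO(3)$, so that $\I\subset K$. The normalizer $N(\I)$ of $\I$ in $\SO(5)$ contains $\I$ with index two. Choose $w\in N(\I)\setminus\I$, and define closed $11$-manifolds by the group diagrams
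\[
W^{11}:\ (\SO(5),\,\I,\,wKw^{-1},\,K),\qquad V^{11}:\ (\SO(5),\,\I,\,N(\I),\,K).
\]

\begin{theorem}\label{T:STRUCTURE}
Let $M$ be a closed topological $n$-manifold, $n\leq 11$, with an effective, non-smoothable cohomogeneity one action of $G$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] $M$ is equivariantly homeomorphic to a join bundle $G\times_LX$. The pair $(L,X)$ is unique up to conjugation in $G$ and equivariant homeomorphism of $X$.
\item[(2)] $G\cong\SO(5)$, and $M$ is equivariantly homeomorphic to $W^{11}$ or $V^{11}$.
\end{itemize}
Conversely, every join bundle of dimension at least $5$ is a closed topological manifold with a non-smoothable cohomogeneity one action.
\end{theorem}

The proof does not go through a list of acting groups. It rests on the fact that small representations of $\SU(2)$ stay irreducible on $\I^*$, and it gives conclusion (1) in any dimension under a hypothesis on one isotropy representation (Proposition~\ref{P:SHORT}). Explicit lists now reduce to lists of homogeneous spaces $G/L$ of dimension at most $n-4$. We carry this out in the first dimension not covered by \cite{GZ1}.

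\begin{corollary}\label{C:EIGHT}
A closed, simply connected topological $8$-manifold admits a non-smoothable cohomogeneity one action if and only if it is homeomorphic to a manifold in Table~\ref{TB:EIGHT}.
\end{corollary}

\begin{table}[htbp]
\centering
\small
\begin{tabular}{lll}\toprule
Fiber $X$ & Base $G/L$ & Manifold\\ \midrule
$\PS^3*\SP^4$ & point & $\SP^8$\\
$\PS^3*\SP^2$ & $\SP^2$ & $\SP^6\times\SP^2$\\
$\PS^3*\SP^1$ & $\SP^3$ & $\SP^5\times\SP^3$\\ \midrule
$\Susp\PS^3$ & $\SP^2\times\SP^2$ & $\SP^4\times\SP^2\times\SP^2$\\
 & $\SP^4$ & $\SP^4\times\SP^4$\\
 & $\SP^4$ & $\Sp(2)\times_{\Sp(1)\times\Sp(1)}\Susp\PS^3$\\
 & $\CP^2$ & $\SP^4\times\CP^2$\\
 & $\CP^2$ & $\SU(3)\times_{\UU(2)}\Susp\PS^3$\\ \bottomrule
\end{tabular}
\medskip
\caption{Simply connected $8$-manifolds with non-smoothable cohomogeneity one actions}
\label{TB:EIGHT}
\end{table}

We turn from the actions to the underlying manifolds. Our second theorem decides the existence of a PL structure in all dimensions.

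\begin{theorem}\label{T:PL}
A closed cohomogeneity one topological manifold $M$ has no PL structure if and only if it has a group diagram $(G,H,K^-,K^+)$ such that $K^+/H\approx\PS^3$, $K^-/H\approx\SP^0$, and the natural map $K^+/H\to G/K^-$ is zero on $H_3(\,\cdot\,;\Z_2)$. In particular, $M$ has a PL structure if $H^1(M;\Z_2)=0$.
\end{theorem}

With Theorems~\ref{T:STRUCTURE} and \ref{T:PL} in hand, we settle smoothability up to dimension~$11$.

\begin{theorem}\label{T:SMOOTH}
Let $M$ be a closed topological $n$-manifold, $n\leq 11$, with an effective cohomogeneity one action. Then $M$ is smoothable unless it is equivariantly homeomorphic to $V^{11}$. The manifold $V^{11}$ has no PL structure.
\end{theorem}

In dimension $12$ a new obstruction appears, at the prime $7$. Let $\Sp(1)$ act on $\SP^{11}$ by the Hopf action and on $\PS^3*\SP^l$ through the first factor.

\begin{theorem}\label{T:NONSMOOTH}
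For every $l\geq 0$, the space
\[
M^{12+l}=\SP^{11}\times_{\Sp(1)}(\PS^3*\SP^l)
\]
is a closed, simply connected topological manifold on which $\Sp(3)\times\SO(l+1)$ acts with cohomogeneity one. It has an invariant Alexandrov metric of nonnegative curvature. Its second rational Pontryagin class takes the value $479625/7$ on an integral homology class. Hence $M^{12+l}$ is not smoothable.
\end{theorem}

We compute this class by Zagier's method \cite{Za}, which combines Thom's description of $L$-classes with the $G$-signature theorem. Zagier's results were used in \cite{GZ1} to show that $p_1(\Susp\PS^3\times\SP^2)=0$.

The products $V^{11}\times\SP^k$, $k\geq1$, have cohomogeneity one and nonzero Kirby--Siebenmann class. We thus obtain the optimal form of the smoothability result of \cite{GZ1}.

\begin{corollary}\label{C:SHARP}
All closed cohomogeneity one topological $n$-manifolds are smoothable if and only if $n\leq 10$. All the simply connected ones are smoothable if and only if $n\leq 11$.
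\end{corollary}

The use of cones over $\PS^3$ to produce manifolds without PL structure goes back to Siebenmann (see \cite[Annex~C]{KS}). Recently Ge and Qian \cite{GQ} obtained in this way non-PL limits of manifolds collapsing with lower curvature bounds, among them simply connected ones in every dimension $n\geq6$. By Theorem~\ref{T:PL}, those simply connected manifolds admit no cohomogeneity one action. We know of no earlier example of a non-smoothable manifold of cohomogeneity one.

Section~\ref{S:SETUP} contains the proofs of Theorem~\ref{T:STRUCTURE} and Corollary~\ref{C:EIGHT}. In Section~\ref{S:TOOLS} we state the results from smoothing theory and index theory on which the rest of the article depends. Theorems~\ref{T:PL}, \ref{T:SMOOTH} and \ref{T:NONSMOOTH} are proved in Sections~\ref{S:PL}, \ref{S:SMOOTH} and \ref{S:NONSMOOTH}.

\section{Setup and proof of Theorem~\ref{T:STRUCTURE}}\label{S:SETUP}

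\subsection{Notation}
Throughout, $M$ is a closed connected topological $n$-manifold and $G$ is a compact connected Lie group acting on it with cohomogeneity one. Subgroups are closed and homomorphisms are continuous. We write $H_0$, $N(H)$ and $Z(H)$ for the identity component, the normalizer and the centralizer of a subgroup $H\subset G$. Gothic letters denote Lie algebras, $C(Y)$ is the closed cone over $Y$, and $\approx$ means homeomorphic. Equivariantly homeomorphic $G$-spaces are called \emph{equivalent}.

The group $\I\cong A_5$ is simple, and it is maximal and self-normalizing in $\SO(3)$. Its automorphism group is $S_5$, and $\I^*$ is its universal central extension. Let $R_d$ be the irreducible complex representation of $\SU(2)$ of dimension $d$. We use two facts that can be read off from the character table or the McKay graph \cite{Mc} of $\I^*$:
\begin{itemize}
\item[(R1)] $R_1,\dots,R_6$ are irreducible as representations of $\I^*$.
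\item[(R2)] As a representation of $\I$, $R_7$ is the sum of a $4$-dimensional irreducible representation and the twist $R_3'$ of $R_3$ by an outer automorphism. Moreover, $R_3'\not\cong R_3$.
\end{itemize}

\subsection{Group diagrams and Poincar\'e orbits}
Our starting point is the following statement, which collects Theorem~A of \cite{GZ1}, its corollaries, and the description of equivalent diagrams in \cite[Section~4]{GZ1}.

\begin{thm}[Mostert; Galaz-Garc\'ia and Zarei]\label{T:GZ}
If $M/G$ is a circle, the action is smoothable. Otherwise there are subgroups $H\subset K^\pm\subset G$, with each $K^\pm/H$ a sphere or $\PS^3$, such that
\[
M=D^-\cup_{G/H}D^+,\qquad D^\pm=G\times_{K^\pm}C(K^\pm/H).
\]
The action is non-smoothable if and only if some $K^\pm/H$ is $\PS^3$, and then $n\geq5$. Every such \emph{group diagram} $(G,H,K^-,K^+)$ with $\dim G/H\geq4$ defines a closed topological manifold. Two diagrams define equivalent $G$-manifolds if and only if they are related by exchanging $K^\pm$, conjugating the whole diagram, and conjugating one of $K^\pm$ by an element of $N(H)_0$.
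\end{thm}

We call $G/K^\pm$ a \emph{Poincar\'e orbit} if $K^\pm/H\approx\PS^3$, and \emph{exceptional} if $K^\pm/H\approx\SP^0$. Recall that a transitive action of a compact Lie group on a sphere is equivalent to an orthogonal one (see \cite{Po}). Recall also the standard non-primitive construction (see \cite{Ho}): if $K^\pm\subset L\subset G$ and $X$ is the $L$-space with diagram $(L,H,K^-,K^+)$, then $M$ is equivalent to $G\times_LX$.

\begin{lem}\label{L:PHI}
Let $H\subset A$ be compact Lie groups with $A/H\approx\PS^3$.
\begin{itemize}
\item[(1)] There is an epimorphism $\varphi\colon A\to\SO(3)$ with $H=\varphi^{-1}(\I)$. In particular, $H$ is maximal and self-normalizing in $A$.
\item[(2)] There is a homomorphism $\rho\colon\SU(2)\to A$ such that $\varphi\rho$ is the double covering, and $S=\rho(\SU(2))$ is normal in $A$ and commutes with $J=\ker\varphi$. If $\Gamma=\rho(\I^*)$, then $A=SH$ and $H=\Gamma J$.
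\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the kernel of the action on $A/H$ and let $\bar A=A/J$. By Bredon's theorem \cite{Br}, a compact connected Lie group acting effectively and transitively on $\PS^3$ is $\SO(3)$, with isotropy $\I$. This applies to $\bar A_0$. Since $\SO(3)$ has no center and no outer automorphisms, $\bar A$ is the product of $\bar A_0$ and its centralizer. The centralizer acts effectively on $\SO(3)/\I$ by equivariant maps, so it is trivial because $\I$ is self-normalizing. This proves (1).

Let $\fs$ be an $\Ad(A)$-invariant complement of $\mathfrak j$ in $\mathfrak a$. It is an ideal, and $d\varphi$ maps it isomorphically and equivariantly onto $\mathfrak{so}(3)$. Thus $J$ acts trivially on $\fs$, and integrating the inverse isomorphism gives $\rho$.
\end{proof}

Whenever $G/K^+$ is a Poincar\'e orbit, $\varphi$, $\rho$, $S$, $J$ and $\Gamma$ will refer to the pair $H\subset K^+$. We let $\SU(2)$ act on $\fg$ by $\Ad\circ\rho$.

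\begin{prop}\label{P:SHORT}
Suppose that $G/K^+$ is a Poincar\'e orbit and that $(\fg/\fk^+)\otimes\C$ contains no $R_d$ with $d\geq7$. Then $M$ is equivalent to a join bundle $G\times_LX$, and $(L,X)$ is unique up to conjugation and equivalence.
\end{prop}

\begin{proof}
Since $\fk^+\otimes\C$ is the sum of $R_3$ and a trivial module, we have $\fg\otimes\C=\bigoplus_{d\leq6}R_d\otimes E_d$, with trivial action on the spaces $E_d$. By (R1) and Schur's lemma, each $\I^*$-submodule has the form $\bigoplus R_d\otimes E_d'$ with $E_d'\subset E_d$. Therefore every $\Gamma$-invariant subspace of $\fg$ is $S$-invariant, and every $\Gamma$-fixed vector is $S$-fixed.

We will use the following observation twice. Suppose that $L=K^+K^-$ is a group and that $K^+\cap K^-=H$. Then $L/K^\mp\approx K^\pm/H$, and $L$ is transitive on $L/K^-\times L/K^+$ with isotropy $H$. Hence the join
\begin{equation}\label{E:JOIN}
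X=L/K^-*L/K^+
\end{equation}
has diagram $(L,H,K^-,K^+)$. By Lemma~\ref{L:PHI}, applied to $L$, it is a Poincar\'e join of type (b) or (c).

\medskip
\noindent\textbf{Case 1: $K^-/H$ is connected.}
Here $K^-=HK_0^-$. The subspace $\fk^-$ is $H$-invariant, hence $\Gamma$-invariant, hence $S$-invariant. So $K^+=SH$ normalizes $K_0^-$, and
\[
L=K^+K_0^-=K^+K^-
\]
is a compact group in which $K^-_0$ is normal. As $H$ is maximal in $K^+$, either $K^+\cap K^-=H$, and \eqref{E:JOIN} applies, or $K^+\subset K^-$. In the second case there is a fibration
\[
\PS^3\to K^-/H\to K^-/K^+.
\]
If $K^-/H$ were a sphere, it would be simply connected, and the abelian group $\pi_2(K^-/K^+)$ would map onto $\I^*$. So $K^-/H\approx\PS^3$, and $K^-=K^+=L$ for dimension reasons. The diagram $(L,H,L,L)$ is that of a Poincar\'e join of type (a).

\medskip
\noindent\textbf{Case 2: $K^-/H\approx\SP^0$.}
Write $K^-=H\cup aH$. Then $a$ normalizes $H$ and $a^2\in H$. Let $K'=aK^+a^{-1}$, so that $K'/H\approx\PS^3$. Case~1, applied to $(G,H,K',K^+)$, shows that $L'=K^+K'$ is a group, that $K_0'$ is normal in $L'$, and that either $K'=K^+$ or $K'\cap K^+=H$. Conjugation by $a$ exchanges $K^+$ and $K'$. Hence $L=L'\cup aL'$ is a group, and $K_0^+$ is also normal in $L'$.

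If $K'=K^+$, then $a\notin K^+$, since $H$ is self-normalizing in $K^+$. Thus $L=K^+K^-$ and $K^+\cap K^-=H$, and \eqref{E:JOIN} applies.

If $K'\cap K^+=H$, then $a$ exchanges the distinct normal subgroups $K_0^+$ and $K_0'$ of $L'$, so $a\notin L'$. The space $L/K^+$ has two components, $L'/K^+$ and $L'/K'$. Each is a copy of $\PS^3$, the group $L'$ acts on them through an epimorphism onto $\SO(3)^2$, and $a$ exchanges them. If we identify the two components by means of $a$, the image of $L$ becomes $\SO(3)^2\rtimes\Z_2$. So their join $X$ is of type (c). Let $x\in L/K^+$ be the base point, and consider the segment from $x$ to $ax$ in $X$. Its first half meets each orbit once. The isotropy group is $K^+$ at $x$, is $H\cup aH=K^-$ at the midpoint, and is $H$ in between. Thus $X$ has diagram $(L,H,K^-,K^+)$.

\medskip
\noindent\textbf{Uniqueness.}
The Lie algebra of $Z(H)$ is fixed by $\Gamma$, hence by $S$. So $Z(H)_0$ centralizes $K^+=SH$, and $N(H)_0=H_0Z(H)_0$ normalizes $K^+$. Consequently the last operation in Theorem~\ref{T:GZ} either does nothing or conjugates the whole diagram. The diagram of $M$ is therefore unique up to conjugation and exchange of $K^\pm$. For any join bundle $G\times_LX$, the isotropy groups along a join segment of $X$ form a diagram and generate $L$. So the diagram determines $L$ and $X$.
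\end{proof}

\subsection{The two $\SO(5)$-manifolds}\label{SS:SO5}
Realize $\R^5$ as the space of traceless symmetric $3\times3$ matrices, with $K\cong\SO(3)$ acting by conjugation. By (R1), $\I$ acts absolutely irreducibly, so its centralizer in $\SO(5)$ is trivial. The group $A_5$ has only one irreducible representation of dimension $5$. Hence each automorphism of $\I$ is induced by an element of $\OO(5)=\SO(5)\times\{\pm1\}$, and
\[
N(\I)\cong\Aut(\I)\cong S_5.
\]
This justifies the definition of $W^{11}$ and $V^{11}$; both are manifolds by Theorem~\ref{T:GZ}.

We have $\mathfrak{so}(5)\otimes\C=\Lambda^2R_5=R_3\oplus R_7$. By (R2), $\mathfrak{so}(5)$ has no $\I$-invariant line and exactly two $\I$-invariant subspaces of dimension $3$, namely $\fk$ and $\Ad_w\fk$. Since $\mathfrak{so}(5)/\fk$ is an irreducible $K$-module, these two subalgebras generate $\mathfrak{so}(5)$.

The preimage of $K$ in $\Spin(5)=\Sp(2)$ is $\SU(2)$, acting on $\C^4$ by $R_4$. This embedding has Dynkin index $1^2+3^2=10$. So the Berger space $\SO(5)/K$ is $2$-connected, with third homology group $\Z_{10}$.

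\subsection{Proof of Theorem~\ref{T:STRUCTURE}}
The converse statement follows from Theorem~\ref{T:GZ}, since a join bundle has a Poincar\'e orbit.

Let $M$ be as in the theorem, with Poincar\'e orbit $G/K^+$. Let $\fm$ be an $\Ad(K^+)$-invariant complement of $\fk^+$, orthogonal to it for a bi-invariant metric. Then $\dim\fm=n-4\leq7$. Proposition~\ref{P:SHORT} gives (1) unless $n=11$ and $\fm\otimes\C=R_7$, which we now assume.

We first identify $G$ and $K^+$. Let $Q\subset K^+$ be the kernel of the action of $G$ on $G/K^+$. The normal subgroup $\varphi(Q)$ of $\SO(3)$ is trivial or everything. In the latter case $S=[Q,S]\subset Q$, which is absurd since $S$ acts nontrivially on $\fm$. So $Q\subset H$. Being normal in $G$, the group $Q$ then acts trivially on $M$, and so $Q=1$. It follows that $K^+$ acts faithfully on $\fm$. By Schur's lemma $J$ acts on $\fm$ by $\pm1$, so $J$ is finite and $\fg=\fs\oplus\fm$.

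The only proper nonzero $S$-submodules of $\fg$ are $\fs$ and $\fm$. The first is not an ideal, and hence neither is its orthogonal complement. Thus $\fg$ is simple of dimension $10$, that is, $\fg=\mathfrak{so}(5)$. If $\fs$ acted reducibly on $\R^5$, its weights on $\C^5$ would be at most $2$, and its weights on $\Lambda^2\C^5$ at most $4$. But $R_7$ has the weight $6$. So $\fs$ is conjugate to $\fk$. The group $J$ centralizes $S$, so it is central in $G$, and therefore $J\subset Q=1$. Hence $K^+\cong\SO(3)$, which rules out $G=\Spin(5)$. After a conjugation,
\[
G=\SO(5),\qquad K^+=K,\qquad H=\I.
\]

If $K^-/H\approx\SP^0$, then $K^-=N(\I)$ and $M=V^{11}$. Otherwise, $K^-/H$ is the quotient of $K^-_0$ by a finite subgroup. So $K_0^-$ is a rational homology sphere and has dimension $1$ or $3$. By Subsection~\ref{SS:SO5}, $K^-=HK^-_0$ is $K$ or $wKw^{-1}$. These give the join bundle $\SO(5)\times_K\Susp\PS^3$ and $W^{11}$, respectively.

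Since $N(\I)$ is finite, each of these three diagrams is unique up to conjugation and exchange of $K^\pm$. This gives the uniqueness in (1). For $W^{11}$ and $V^{11}$, the groups $K^\pm$ generate $\SO(5)$, which does not map onto $\SO(3)$. So these two manifolds are not join bundles. \qed

\subsection{Proof of Corollary~\ref{C:EIGHT}}
Make the action effective and write $M=G\times_LX$. The base $B=G/L$ is simply connected of dimension at most $4$. So $L$ is connected, and $B$ is a point, $\SP^2$, $\SP^3$, $\SP^2\times\SP^2$, $\SP^4$ or $\CP^2$. The dimension of $B$ determines $X$ as in Table~\ref{TB:EIGHT}, and $X$ is of type (a) if $\dim B=4$. The bundle is trivial over a point, and over $\SP^3$ because $\pi_2(L)=0$.

In the other cases $L$ acts on $X$ through an epimorphism $\chi$ onto $\bar L=\SO(3)$ or $\SO(3)^2$. Let $Q$ be the identity component of the kernel of the action on $B$. Write $G=QQ'$, where $Q'$ is a connected normal subgroup commuting with $Q$. Suppose that $\chi(Q)=\bar L$. Since $\bar L$ has no center, $\chi(L\cap Q')=1$. Thus $\chi$ extends to $G$, and $M\approx B\times X$. This always happens for $B=\SP^2$ and $B=\SP^2\times\SP^2$, since $L/Q$ is then abelian. If it does not happen, then $\bar L=\SO(3)$ and $\chi(Q)=1$, so $Q=1$ by effectiveness. Up to covering, $(G,L)$ is then $(\Sp(2),\Sp(1)\times\Sp(1))$ or $(\SU(3),\UU(2))$. In each case $\chi$ is unique up to conjugation in $G$ and in $\SO(3)$, and we obtain the two twisted bundles in the table. Conversely, all the products $B\times X$ occur, with product actions.

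It remains to identify the products. For $l\geq1$, $\PS^3*\SP^l\approx\SP^{l+4}$ by the Double Suspension Theorem \cite{Ca,Ed}. For $X=\Susp\PS^3$ we use a known argument (cf.\ \cite[Section~3]{GQ}). By Freedman \cite{Fr}, $\PS^3$ bounds a compact contractible manifold $\Delta$, and $\Delta\cup(\PS^3\times[0,1])\cup\Delta\approx\SP^4$. Collapsing the two copies of $\Delta$ gives a cell-like map $\SP^4\times B\to\Susp\PS^3\times B$. A cell-like map between closed manifolds of dimension at least $5$ is a limit of homeomorphisms \cite{Si}. \qed

\section{Tools from smoothing theory and index theory}\label{S:TOOLS}

The Kirby--Siebenmann class $\ks(Z)\in H^4(Z;\Z_2)$ and the rational Pontryagin classes of a topological manifold $Z$ are characteristic classes of its stable tangent microbundle $\tau_Z$. We write
\[
\cL=1+\tfrac13p_1+\tfrac1{45}(7p_2-p_1^2)+\cdots
\]
for the Hirzebruch class. The following results are in \cite{KS}.

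\begin{thm}[Kirby and Siebenmann]\label{T:KS}
Let $Z$ be a topological manifold without boundary, of dimension at least $5$.
\begin{itemize}
\item[(1)] The bundle $\tau_Z$ lifts to $B\PL$ if and only if $\ks(Z)=0$. Every such lift comes from a PL structure on $Z$.
\item[(2)] If $Z\times\R$ is smoothable, then so is $Z$.
\item[(3)] If $Z$ is closed and oriented, then $\Sign(Z)=\langle\cL(Z),[Z]\rangle$.
\end{itemize}
\end{thm}

For the next formula see \cite{GS} and \cite[Section~3]{Qu}; it is also the tool used to detect non-PL manifolds in \cite{GQ}.

\begin{thm}[Link formula]\label{T:LINK}
Let $Z$ be a closed topological $n$-manifold, $n\geq5$, with a simplicial triangulation. Then $\ks(Z)$ is Poincar\'e dual to the mod $2$ cycle in which the coefficient of each $(n-4)$-simplex is the Rokhlin invariant of its link.
\end{thm}

There is a fibration $B\OO\to B\PL\to\cF$, where $\cF=B(\PL/\OO)$ is an infinite loop space \cite{BV}. The stable tangent bundle of a PL manifold $Z$ thus defines an element $s(Z)$ of the abelian group $[Z,\cF]$. Let $\Theta_k$ be the group of homotopy $k$-spheres.

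\begin{thm}[\cite{HM,KM,Mi,Hi}]\label{T:HM}
\leavevmode
\begin{itemize}
\item[(1)] A PL manifold $Z$ has a compatible smooth structure if and only if $s(Z)=0$.
\item[(2)] The space $\cF$ is $7$-connected, and $\pi_{k+1}(\cF)=\Theta_k$ is finite for $k\geq7$. One has $\Theta_7=\Z_{28}$, $|\Theta_8|=2$, $|\Theta_9|=8$ and $\Theta_{10}=\Z_6$.
\item[(3)] Suppose that $Z$ is closed and oriented, of dimension $n\geq 8$, and that the complement of an open PL disk has a smoothing with boundary $\Sigma$. Then $s(Z)=\pm c^*[\Sigma]$, where $c\colon Z\to\SP^n$ collapses that complement.
\item[(4)] The $\alpha$-invariant $\Theta_{10}\to\Z_2$ is a surjective homomorphism that vanishes on boundaries of spin manifolds.
\end{itemize}
\end{thm}

Finally, we need the following case of the $G$-signature theorem \cite[Section~6]{AS}, in the form given in \cite{HZ}.

\begin{thm}[Atiyah and Singer]\label{T:AS}
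Let a finite group $\Lambda$ act smoothly and preserving orientation on a closed oriented $8$-manifold $F$. Then
\[
|\Lambda|\Sign(F/\Lambda)=\sum_{g\in\Lambda}\Sign(g,F).
\]
Suppose that the normal bundle of the fixed point set $F^g$ has a complex structure, with Chern roots $x_j$, in which $g$ acts as $e^{i\theta}$, $0<\theta\leq\pi$. Then, with the induced orientation on $F^g$,
\[
\Sign(g,F)=\Big\langle\cL(F^g)\prod_j\coth(x_j+i\theta/2),\,[F^g]\Big\rangle .
\]
\end{thm}

\section{Existence of PL structures}\label{S:PL}

In this section homology and cohomology have coefficients in $\Z_2$, unless stated otherwise. Suppose that $G/K^+$ is a Poincar\'e orbit, and put $P_+=K^+/H\subset G/H$. The pair $(D^+,G/H)$ fibers over $G/K^+$ with structure group $\SO(3)$, and its fiber has the homology of a $4$-disk modulo its boundary. So, for any coefficients, there is a Thom isomorphism
\begin{equation}\label{E:THOM}
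H^{i}(M,D^-)\cong H^i(D^+,G/H)\cong H^{i-4}(G/K^+).
\end{equation}
Let $U_+\in H^4(M)$ be the image of the Thom class. It is Poincar\'e dual to $G/K^+$. The Mayer--Vietoris coboundary $\delta\colon H^3(G/H)\to H^4(M)$ factors through $H^4(D^+,G/H)=\Z_2$, and this group is detected on a fiber. Therefore
\begin{equation}\label{E:DELTA}
\delta(y)=\langle y,[P_+]\rangle\,U_+\qquad\text{for all }y\in H^3(G/H).
\end{equation}
If $G/K^-$ is also a Poincar\'e orbit, the same formula holds with $P_-$ and $U_-$.

As in \cite[Section~2]{GZ1}, $M$ is a polyhedron that is a PL manifold away from the Poincar\'e orbits and is locally $C(\PS^3)\times\R^{n-4}$ along them. The Rokhlin invariant of $\PS^3$ is $1$, so Theorem~\ref{T:LINK} gives
\begin{equation}\label{E:KS}
\ks(M)=\begin{cases}U_+&\text{if $K^-/H$ is a sphere},\\ U_++U_-&\text{if $K^-/H\approx\PS^3$}.\end{cases}
\end{equation}

To exploit these formulas we need classes in $H^3(G/H)$. A homomorphism $\psi\colon H\to\I$ defines a principal $\I$-bundle over $G/H$. For $v\in H^3(B\I)$, let $v_\psi\in H^3(G/H)$ be the corresponding characteristic class.

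\begin{lem}\label{L:V}
There is a class $v\in H^3(B\I)$ with the following property. If $G/K^+$ is a Poincar\'e orbit and $\psi\colon H\to\I$ is an epimorphism, then $\langle v_\psi,[P_+]\rangle=1$ if $\ker\psi=J$, and $\langle v_\psi,[P_+]\rangle=0$ otherwise.
\end{lem}

\begin{proof}
The fibration $\PS^3\to B\I\to B\SO(3)$ gives an exact sequence
\[
H^3(B\I)\to H^3(\PS^3)\to H^4(B\SO(3))\to H^4(B\I).
\]
The group $\I$ contains a conjugate of the diagonal subgroup $\Z_2^2\subset\SO(3)$, and $H^*(B\SO(3))\to H^*(B\Z_2^2)$ is injective. So the last map is injective, and some $v\in H^3(B\I)$ restricts nontrivially to $\PS^3$. In particular $v$ has nonzero pullback to $B\I^*$. Automorphisms of $\I$ lift to $\I^*$, so the pullback of $v$ under any epimorphism $\I^*\to\I$ is nonzero. It remains nonzero on $\PS^3$, because $\PS^3\to B\I^*$ is $3$-connected.

Now $v_\psi|_{P_+}$ is the pullback of $v$ under $\PS^3\to B\I^*\to B\I$, where the second map is induced by $\psi\rho$. Since $H=\Gamma J$, the groups $\psi(\Gamma)$ and $\psi(J)$ are commuting normal subgroups that generate $\I$. So one of them is $\I$ and the other is trivial. If $\psi(J)=1$, then $\ker\psi=J$ and $\psi\rho|_{\I^*}$ is onto. Otherwise $\psi\rho|_{\I^*}$ is trivial.
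\end{proof}

We fix such a class $v$, and write $v_\varphi$ for the class defined by $\varphi|_H$.

\subsection{Proof of Theorem~\ref{T:PL}}
If there is no Poincar\'e orbit, then $M$ is smoothable. So let $G/K^+$ be a Poincar\'e orbit.

Suppose first that $G/K^-$ is also a Poincar\'e orbit. Let $\varphi_\pm\colon H\to\I$ be the two epimorphisms given by Lemma~\ref{L:PHI}. If their kernels agree, then $v_{\varphi_+}$ is nonzero on both $P_+$ and $P_-$, and \eqref{E:DELTA} gives $U_+=\delta(v_{\varphi_+})=U_-$. If their kernels differ, then $v_{\varphi_+}$ is nonzero on $P_+$ and zero on $P_-$, so $U_+=\delta(v_{\varphi_+})=0$; by symmetry $U_-=0$. In both cases $\ks(M)=0$.

Suppose next that $K^-/H\approx\SP^l$. Consider the exact sequence
\[
H^3(G/K^-)=H^3(D^-)\to H^4(M,D^-)\to H^4(M).
\]
The middle group is $\Z_2$, and the first map is evaluation on the image of $[P_+]$. By \eqref{E:KS},
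\begin{equation}\label{E:CRIT}
\ks(M)=0\iff\text{the image of $[P_+]$ in $H_3(G/K^-)$ is nonzero}.
\end{equation}
For $l=0$ this is the assertion of the theorem. For $l\geq1$ there is an exact sequence
\[
\pi_1(\SP^l)\to\pi_0(H)\to\pi_0(K^-)\to1.
\]
The epimorphism $\varphi|_H\colon H\to\I$ factors through $\pi_0(H)$, and it kills every cyclic normal subgroup of $\pi_0(H)$. It therefore extends to $K^-$. So $v_\varphi$ is pulled back from $G/K^-$, and $\ks(M)=0$ by Lemma~\ref{L:V} and \eqref{E:CRIT}.

Finally, an exceptional orbit is a one-sided hypersurface, since $G/H$ is connected. Its dual class in $H^1(M)$ is nonzero, which gives the last assertion. \qed

\begin{prop}\label{P:JOINPL}
Every join bundle $M=G\times_LX$ of dimension at least $5$ has $\ks(M)=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{T:PL} we may assume that $G/K^-$ is exceptional. This occurs in two situations.

If $X=\PS^3*\SP^0$ is of type (b), then the homomorphism $L\to\SO(3)$ restricts to $\varphi$ on $K^+$ and maps $K^-$ to $\I$. So $v_\varphi$ is pulled back from $G/K^-$, and \eqref{E:CRIT} applies.

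Otherwise $X$ is of type (c) and $K^-=H\cup aH$, where $a$ exchanges the factors. The group $H$ acts on $X$ through an epimorphism onto $\I\times\I$, one of whose components is $\varphi|_H$. Conjugation by $a$ exchanges the kernels of the two components. So the epimorphism $\psi(h)=\varphi(aha^{-1})$ has kernel different from $J$. Consider the transfer of $v_\varphi$ along the double covering $G/H\to G/K^-$. Its pullback to $G/H$ is $v_\varphi+v_\psi$, which takes the value $1$ on $[P_+]$ by Lemma~\ref{L:V}. Again \eqref{E:CRIT} applies.
\end{proof}

\section{Proof of Theorem~\ref{T:SMOOTH}}\label{S:SMOOTH}

We may assume that the action is non-smoothable. In a join bundle of dimension at most $11$, the base has dimension at most $7$. By Theorem~\ref{T:STRUCTURE}, it is thus enough to prove the three propositions below.

\begin{prop}
Let $M=G\times_LX$ be a join bundle of any dimension $n\geq5$. If $\dim G/L\leq7$, then $M$ is smoothable.
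\end{prop}

\begin{proof}
The open cone $C^\circ(X)$ is a topological manifold. Indeed, for $X=\PS^3*\SP^l$, $l\geq0$, it is $C^\circ(\PS^3)\times\R^{l+1}$, and the Double Suspension Theorem applies. The join $\PS^3*\PS^3$ is a closed, simply connected manifold with the homology of $\SP^7$, so it is a sphere.

Thus $Z=G\times_LC^\circ(X)$ is a topological manifold, homotopy equivalent to $G/L$. The complement of its zero section is $M\times\R$. Since $X$ is $3$-connected, the restriction $H^4(Z;\Z_2)\to H^4(M\times\R;\Z_2)$ is injective. So $\ks(Z)=0$ by Proposition~\ref{P:JOINPL}, and $Z$ has a PL structure. As $Z$ has the homotopy type of a complex of dimension at most $7$, we have $[Z,\cF]=0$. Hence $Z$ is smoothable, and so is its open subset $M\times\R$. Now apply Theorem~\ref{T:KS}(2).
\end{proof}

\begin{prop}
The manifold $V^{11}$ has no PL structure.
\end{prop}

\begin{proof}
Let $\Oct\subset K$ be the octahedral group of signed permutation matrices of determinant one, and let $T\subset\Oct$ be the tetrahedral group. We may assume that $T\subset\I$. Split $\R^5=\R^2\oplus\R^3$ into diagonal and off-diagonal matrices. The group $T$ acts on $\R^2$ through the rotation group of order $3$, and it acts absolutely irreducibly on $\R^3$. Hence its centralizer in $\SO(5)$ is the circle $\SO(2)$ of rotations of $\R^2$.

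Choose $b\in\Oct\setminus T$. It acts on $\R^2$ as a reflection, so $bzb^{-1}=z^{-1}$ for $z\in\SO(2)$. The normalizer of $T\cong A_4$ in $N(\I)\cong S_5$ is a copy of $S_4$, and it induces every automorphism of $T$. So some $a\in N(\I)$ induces the same automorphism of $T$ as $b$. Then $ab^{-1}\in\SO(2)$. Writing $ab^{-1}=z^2$ with $z\in\SO(2)$, we get
\[
a=z^2b=zbz^{-1}.
\]
Let $z_t$ be a path in $\SO(2)$ from $1$ to $z$. Since $z_t$ centralizes $T$, the formula
\[
f_t\colon K/T\to\SO(5)/N(\I),\qquad f_t(kT)=z_tkz_t^{-1}N(\I),
\]
defines a homotopy. We have $f_1(kbT)=zkz^{-1}aN(\I)=f_1(kT)$. So $f_1$ factors through the double covering $K/T\to K/\Oct$, and it kills the mod $2$ fundamental class. On the other hand, $f_0$ is the five-fold covering $K/T\to K/\I$ followed by the natural map $K/\I\to\SO(5)/N(\I)$. The latter is therefore zero on $H_3(\,\cdot\,;\Z_2)$, and Theorem~\ref{T:PL} applies.
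\end{proof}

\begin{prop}
The manifold $W=W^{11}$ is smoothable.
\end{prop}

\begin{proof}
Both singular orbits of $W$ are Berger spaces. By van Kampen's theorem and the homology version of \eqref{E:THOM}, $W$ is $2$-connected and $H_3(W;\Z)$ is a quotient of $\Z_{10}$. Poincar\'e duality gives, for every abelian group $A$,
\begin{equation}\label{E:HW}
H^8(W;A)\cong H_3(W;\Z)\otimes A,\qquad H^9(W;A)=H^{10}(W;A)=0.
\end{equation}
In particular, the reduction $H^8(W;\Z_{28})\to H^8(W;\Z_2)$ is injective.

We control the smoothing obstructions by extending them to an approximation of the Borel construction. Let $E=\SO(20)/\SO(15)$, a $14$-connected manifold with a free action of $\SO(5)$. Put $Y=E\times_{\SO(5)}W$, and let $j\colon W\to Y$ be the inclusion of a fiber. The group $\SO(20)$ acts on $Y$ with cohomogeneity one and with two Poincar\'e orbits $B^\pm=E/K^\pm$. By Theorem~\ref{T:PL}, $Y$ has a PL structure. The fiber has a product neighborhood, so $j^*\tau_Y$ is stably $\tau_W$. By Theorem~\ref{T:KS}(1), $W$ has a PL structure with
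\[
s(W)=j^*s(Y).
\]
In degrees at most $14$, the spaces $B^\pm$ have the cohomology of $B\SO(3)$. By \eqref{E:THOM} there is an exact sequence of $H^*(Y)$-modules
\begin{equation}\label{E:HY}
\cdots\to H^{i-4}(B^+)\to H^i(Y)\to H^i(B^-)\to H^{i-3}(B^+)\to\cdots,
\end{equation}
and a second one with $B^+$ and $B^-$ exchanged.

\medskip
\noindent\textbf{Step 1: the first obstruction vanishes.}
Recall that $H^*(B\SO(3);\Z_2)=\Z_2[w_2,w_3]$, with $\mathrm{Sq}^1w_2=w_3$. By \eqref{E:HY}, $H^2(Y;\Z_2)$ has a unique nonzero element $y$, and $y$ restricts to $w_2$ on both $B^\pm$. The group $H^8(B^-;\Z_2)$ is spanned by $w_2^4$ and $w_2w_3^2$, and $H^4(B^+;\Z_2)$ is spanned by $w_2^2$. So $H^8(Y;\Z_2)$ is spanned by
\[
y^4,\qquad y\,(\mathrm{Sq}^1y)^2,\qquad y^2U_+.
\]
Since $W$ is $2$-connected, $j^*y=0$, and $j^*$ vanishes on $H^8(Y;\Z_2)$. The primary obstruction to a null-homotopy of $s(W)$ lies in $j^*H^8(Y;\Z_{28})$. Its mod $2$ reduction is therefore zero, and hence it is zero.

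\medskip
\noindent\textbf{Step 2: $3s(W)=0$.}
Let $W_0$ be the complement of an open PL disk in $W$. By \eqref{E:HW}, $W_0$ has no cohomology above degree $8$. By Step~1, it has a compatible smooth structure. Its boundary $\Sigma\in\Theta_{10}=\Z_6$ bounds the $2$-connected, hence spin, manifold $W_0$. By Theorem~\ref{T:HM}(4), $3[\Sigma]=0$. By Theorem~\ref{T:HM}(3), $3s(W)=0$.

\medskip
\noindent\textbf{Step 3: the $3$-primary part vanishes.}
The localization $\cF_{(3)}$ is $10$-connected, with $\pi_{11}=\Z_3$. So
\[
[W,\cF]_{(3)}=[W,\cF_{(3)}]=H^{11}(W;\Z_3),
\]
and the image of $s(W)$ in this group lies in $j^*H^{11}(Y;\Z_3)$. The mod $3$ cohomology of $B\SO(3)$ is concentrated in degrees divisible by $4$. Hence $H^{11}(Y;\Z_3)=0$ by \eqref{E:HY}.

\medskip
Steps 2 and 3 give $s(W)=0$, so $W$ is smoothable.
\end{proof}

This completes the proof of Theorem~\ref{T:SMOOTH}.

\section{Proof of Theorem~\ref{T:NONSMOOTH}}\label{S:NONSMOOTH}

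Let $\gamma$ be a quaternionic line bundle over a space $B$. Its structure group $\Sp(1)$ acts on $\mathbb H$ from the left, and $\I^*\subset\Sp(1)$ acts on $\gamma$ by right scalar multiplication. Each imaginary unit quaternion makes $\gamma$ a complex plane bundle, and all these complex bundles are isomorphic. We write $\pm x$ for the Chern roots and set $u=x^2$, so that the Euler class is $-u$.

Let $Q_l(\gamma)$ be the unit sphere bundle of $\gamma\oplus\R^{l+1}$ and put
\[
M_l(\gamma)=Q_l(\gamma)/\I^*.
\]
This is the bundle with fiber $\PS^3*\SP^l$ associated with $\gamma$. A point of $\SP^l$ defines a section $\sigma\colon B\to M_l(\gamma)$. We denote all projections to $B$ by $\pi$.

By the Double Suspension Theorem, $\xi(\gamma)=(\gamma/\I^*)\times\R$ is a topological $\R^5$-bundle over $B$ with a zero section. It is natural in $\gamma$, so its rational Pontryagin classes are universal multiples of powers of $u$. Suppose that $B$ is a smooth manifold of positive dimension. Then $M_l(\gamma)$ is a topological manifold, and $\sigma(B)\times\{0\}$ has a neighborhood in $M_l(\gamma)\times\R$ that is the total space of $\xi(\gamma)\oplus\R^l$. Hence, stably,
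\begin{equation}\label{E:TANGENT}
\sigma^*\tau_{M_l(\gamma)}\cong\tau_B\oplus\xi(\gamma).
\end{equation}

For $g\in\I^*$, let $\theta_g\in[0,\pi]$ be the angle with $\operatorname{Re}g=\cos\theta_g$. Define a power series in $u$ by
\[
\Phi(u)=x^2\sum_{g\in\I^*}\frac{\cosh2x+\cos\theta_g}{\cosh2x-\cos\theta_g}.
\]
The next lemma is an instance of Zagier's formula for the $L$-class of a quotient \cite{Za}. We give a proof along his lines, since we need the result for the classes of the tangent microbundle.

\begin{lem}\label{L:ZAGIER}
If $B$ is a closed, connected, oriented smooth $8$-manifold, then
\[
\langle\cL(B)\,\cL(\xi(\gamma)),[B]\rangle=\langle\cL(B)\,\Phi(u),[B]\rangle.
\]
\end{lem}

\begin{proof}
Put $Q=Q_8(\gamma)$ and $M=M_8(\gamma)$. These are $20$-manifolds that fiber over $B$ with fiber $\SP^{12}$. By the Gysin sequence, some class in $H^{12}(M;\Z)$ restricts to a generator on the fibers. Since $20\leq2\cdot12-2$, Serre's theorem \cite{Se} shows that a nonzero multiple of this class is the pullback of the generator under a map $M\to\SP^{12}$. Lifting this map to $Q$ and approximating equivariantly, we obtain a smooth $\I^*$-invariant map $f\colon Q\to\SP^{12}$ of nonzero degree on the fibers.

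Let $F\subset Q$ be the preimage of a regular value. It is a closed oriented smooth $8$-manifold on which $\I^*$ acts preserving orientation, and $\pi\colon F\to B$ has degree $d\neq0$. Every $g\neq1$ has the same fixed point set $Z=F\cap(B\times\SP^8)$. By invariance, $df$ vanishes on the $\gamma$-directions at the points of $Z$. So $Z$ is a $4$-manifold with normal bundle $\pi^*\gamma$ in $F$, and it is the transverse zero set of the tautological section of $\pi^*\gamma$ over $F$.

Near $Z$, the quotient $F/\I^*$ is locally $C^\circ(\PS^3)\times\R^4$. It is therefore a closed topological $8$-manifold, and it maps to $B$ with degree $d/120$. An invariant tubular neighborhood $F\times\R^{12}$ of $F$ descends to a product neighborhood of $F/\I^*$ in $M$. In degrees at most $8$, the map $\pi^*\colon H^*(B;\Q)\to H^*(M;\Q)$ is an isomorphism with inverse $\sigma^*$. Thus \eqref{E:TANGENT} and Theorem~\ref{T:KS}(3) yield
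\begin{equation}\label{E:LHS}
120\Sign(F/\I^*)=d\,\langle\cL(B)\,\cL(\xi(\gamma)),[B]\rangle.
\end{equation}

We now compute the left-hand side by Theorem~\ref{T:AS}. Stably, $\tau_F=\pi^*(\tau_B\oplus\gamma)$ and $\tau_Z=\pi^*\tau_B$. The identity element contributes
\[
\Sign(F)=d\,\langle\cL(B)\,x^2\coth^2x,[B]\rangle.
\]
An element $g\neq1$ acts on $\gamma$ as $e^{i\theta_g}$ in one of the complex structures above. Since $Z$ is dual in $F$ to the Euler class $-x^2$,
\begin{align*}
\Sign(g,F)&=d\,\big\langle\cL(B)\,(-x^2)\coth(x+i\theta_g/2)\coth(-x+i\theta_g/2),[B]\big\rangle\\
&=d\,\Big\langle\cL(B)\,x^2\,\frac{\cosh2x+\cos\theta_g}{\cosh2x-\cos\theta_g},[B]\Big\rangle.
\end{align*}
The sum over all $g$ is $d\,\langle\cL(B)\Phi(u),[B]\rangle$. Compare with \eqref{E:LHS} and divide by $d$.
\end{proof}

\begin{prop}\label{P:PONT}
For every quaternionic line bundle $\gamma$,
\[
p_1(\xi(\gamma))=724\,u,\qquad p_2(\xi(\gamma))=\frac{469440}{7}\,u^2.
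\]
\end{prop}

\begin{proof}
The identity element contributes $x^2\coth^2x=1+\frac23u+\frac1{15}u^2+\cdots$ to $\Phi$. An element $g\neq1$ contributes
\[
t\,u+(1-t^2)\,u^2+\cdots,\qquad\text{where } t=\cot^2(\theta_g/2).
\]
The $119$ nontrivial elements of $\I^*$ are distributed as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccccccc}\toprule
$\theta_g$ & $\pi$ & $\frac\pi2$ & $\frac\pi3$ & $\frac{2\pi}3$ & $\frac\pi5$ & $\frac{3\pi}5$ & $\frac{2\pi}5$ & $\frac{4\pi}5$\\
number & $1$ & $30$ & $20$ & $20$ & $12$ & $12$ & $12$ & $12$\\
$t$ & $0$ & $1$ & $3$ & $\frac13$ & $5+2\sqrt5$ & $5-2\sqrt5$ & $1+\frac2{\sqrt5}$ & $1-\frac2{\sqrt5}$\\ \bottomrule
\end{tabular}
\end{center}
Therefore
\begin{align*}
\sum_{g\neq1}t&=30+60+\tfrac{20}3+12\,(10+2)=\tfrac{722}3,\\
\sum_{g\neq1}t^2&=30+180+\tfrac{20}9+12\,\big(90+\tfrac{18}5\big)=\tfrac{60094}{45},
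\end{align*}
and
\begin{align*}
\Phi(u)&=1+\big(\tfrac23+\tfrac{722}3\big)u+\big(\tfrac1{15}+119-\tfrac{60094}{45}\big)u^2+\cdots\\
&=1+\tfrac{724}3\,u-\tfrac{54736}{45}\,u^2+\cdots.
\end{align*}

Write $\cL(\xi(\gamma))=1+\lambda_1u+\lambda_2u^2+\cdots$, with universal constants $\lambda_i\in\Q$. Apply Lemma~\ref{L:ZAGIER} to $B=\SP^4\times\CP^2$, with $\gamma$ pulled back from the Hopf bundle over $\SP^4$. Here $u^2=0$ and $u\,p_1(B)\neq0$, so $\lambda_1=724/3$. Applying it next to the tautological bundle over $\HP^2$ gives $\lambda_2=-54736/45$. Hence $p_1=724u$ and
\[
7p_2=(724^2-54736)\,u^2=469440\,u^2.\qedhere
\]
\end{proof}

We can now prove the theorem. Let $\gamma$ be the tautological bundle over $\HP^2$, so that $M^{12+l}=M_l(\gamma)$. This is the join bundle with
\[
G=\Sp(3)\times\SO(l+1),\qquad L=\Sp(1)\times\Sp(2)\times\SO(l+1)
\]
and fiber $\PS^3*\SP^l$, of type (a) if $l=0$ and of type (b) otherwise. It is thus a closed topological manifold of cohomogeneity one. It is simply connected because its base and fiber are.

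The product of the round metrics induces on $Q_l(\gamma)=\SP^{11}\times_{\Sp(1)}\SP^{l+4}$ a metric of nonnegative sectional curvature, by O'Neill's formula. This metric is invariant under $G\times\I^*$. So the quotient by $\I^*$ carries a $G$-invariant Alexandrov metric of nonnegative curvature \cite{BGP}.

Finally, $u$ generates $H^4(\HP^2;\Z)$ and
\[
p(\HP^2)=(1+u)^6(1+4u)^{-1}=1+2u+7u^2.
\]
Orient $\HP^2$ by $u^2$. By \eqref{E:TANGENT} and Proposition~\ref{P:PONT},
\[
\big\langle p_2(M^{12+l}),\sigma_*[\HP^2]\big\rangle=7+2\cdot724+\frac{469440}7=\frac{479625}7 .
\]
This is not an integer, since $479625\equiv6\pmod7$. The rational Pontryagin classes of a smoothable manifold come from integral classes, so $M^{12+l}$ is not smoothable. \qed

\end{document}
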